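# A uniform limit theorem with the optimal exponent for the homogeneous Boltzmann equation for Maxwellian molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relaxation of a spatially homogeneous Maxwellian gas with angular cutoff, assuming nothing about the initial probability distribution. We prove that every solution approaches the set of mixtures of Maxwellians with a common mean velocity, exponentially fast in total variation, with constants that do not depend on the initial datum. We also determine the best exponent. It is strictly smaller than the spectral gap, and it is attained by a smooth datum of finite energy. As an application, we show that every limit law of rescaled solutions is such a mixture, and that convergence to a non-atomic limit always takes place in total variation.

## 1 Introduction

The velocity distribution $\mu_t$ of a spatially homogeneous gas of Maxwellian molecules is a probability measure on $\mathbb R^3$ which obeys
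$$\partial_t\mu_t=Q(\mu_t,\mu_t)-\mu_t. \tag{1.1}$$
Here $Q$ is bilinear, $Q(\delta_v,\delta_v)=\delta_v$, and for $v\ne w$ the measure $Q(\delta_v,\delta_w)$ is the law of $v+[(w-v)\cdot\omega]\,\omega$, where $\omega$ has density $b\big(\omega\cdot\frac{w-v}{|w-v|}\big)$ with respect to the uniform law on $S^2$. On the angular kernel $b\ge0$ we make only the usual assumptions of symmetry and Grad cutoff,
$$b(x)=b(-x)=b(\sqrt{1-x^2})\frac{|x|}{\sqrt{1-x^2}},\qquad \int_0^1b(x)\,dx=1. \tag{1.2}$$
Then $Q$ is symmetric, and every probability measure $\mu_0$ gives rise to a unique solution $\mu_t=S_t\mu_0$. See [12]. We write $\|\cdot\|$ for the total variation norm, and $M_{u,T}$ for the Maxwellian with mean $u$ and covariance $T\,\mathrm{Id}$, with $M_{u,0}=\delta_u$.

Since the works of Wild [18] and McKean [15], relaxation for (1.1) has been regarded as a central limit problem. The solution converges weakly if and only if $\mu_0$ has finite energy [17, 9, 12]. Under a fourth moment condition and a mild decay of $\hat\mu_0$, Dolera and Regazzini [13], improving on [10], proved McKean's conjecture that the rate in total variation is the spectral gap
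$$\Lambda_4=1-2\int_0^1x^4b(x)\,dx .$$
With finite energy alone, Carlen and Lu [11] showed that convergence is strong but can be arbitrarily slow. With infinite energy the mass escapes to infinity [9]. In that case, data with suitable power tails are attracted, after rescaling, by the self-similar solutions of Bobylev and Cercignani [6, 7, 8, 16]. See also [4] for one-dimensional models. Each of these descriptions of the approach to a limit needs a hypothesis on the tails of $\mu_0$, and the rates depend on $\mu_0$.

For sums of independent random variables, Kolmogorov [14] showed that all such hypotheses can be dropped if one approximates by a class of laws rather than by one law. The optimal uniform rate in his theorem was found by Arak [3]. This paper proves the corresponding statement for (1.1). The appropriate class is
$$\mathfrak M=\Big\{\int_{[0,\infty)}M_{u,T}\,m(dT)\ :\ u\in\mathbb R^3,\ m\text{ a probability measure}\Big\}.$$
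Only the temperature is mixed, and the mean velocity is common to all the components. Superpositions of this kind are classical [2, 6]. They form an invariant set, on which (1.1) reduces to a scalar equation for the law of $T$. Put
$$\Lambda=1-2\int_0^1x^3b(x)\,dx\in(0,\Lambda_4).$$

**Theorem 1.1.** *Assume (1.2). For every $\eta>0$ there is a constant $C(\eta,b)$ such that*
$$\inf_{\nu\in\mathfrak M}\|S_t\mu_0-\nu\|\le C(\eta,b)\,e^{-(\Lambda-\eta)t}$$
*for all $t\ge0$ and all probability measures $\mu_0$ on $\mathbb R^3$.*

**Theorem 1.2.** *Assume (1.2). There are a datum $\mu_0$, with smooth density and finite energy, and a constant $\kappa>0$ such that, for all large $t$,*
$$\inf_{\nu\in\mathfrak M}\|S_t\mu_0-\nu\|\ge \kappa\,t^{-2}e^{-\Lambda t}.$$

Together they give
$$\lim_{t\to\infty}\frac1t\log\,\sup_{\mu_0}\,\inf_{\nu\in\mathfrak M}\|S_t\mu_0-\nu\|=-\Lambda .$$
For isotropic scattering, $b(x)=2|x|$, one has $\Lambda=1/5$ and $\Lambda_4=1/3$.

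Thus the gas becomes a mixture of Maxwellians on a time scale fixed by the kernel alone, whatever its initial atoms, anisotropy or tails. Slow convergence, escape of mass and self-similarity concern only the centre and the temperature law. To our knowledge, no rate valid for all initial data was known before. We do not treat kernels without cutoff, and we do not determine the exact subexponential factor.

The starting point of the proof is the representation of Dolera and Regazzini [12], which conditions on a McKean tree and its scattering angles. We also borrow truncation at a quantile and compound Poisson approximation from the theory of uniform limit theorems [14], comparison with the linearized Fourier equation from [7], and the smoothing effect of iterated collisions from [1, 11].

Section 2 contains the proofs of the two theorems. Section 3 derives a consequence for limit laws.

## 2 Proof of the main results

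Subsections 2.1–2.5 establish estimates on McKean's trees which are uniform in the initial datum. Subsections 2.6–2.7 use them to approximate the solution in a weak, scale-invariant norm. Theorems 1.1 and 1.2 are proved in Subsections 2.8 and 2.9.

Unless otherwise stated, $C$ and $\kappa$ denote large and small positive constants depending only on $b$. The time $t$ is large and $\delta=e^{-\Lambda t}$. We write $F\lesssim G$ if $F\le e^{o(t)}G$, where $o(t)$ depends only on $b$.

### 2.1 McKean's trees

Let $c$ have density $b$ on $(0,1)$ and put $s=\sqrt{1-c^2}$. By (1.2), $(c,s)$ and $(s,c)$ have the same law. Set
$$\lambda(z)=\mathsf E(c^z+s^z)-1,\qquad \Lambda'=\tfrac32\,\mathsf E\,c^2s^2 .$$
Then $\Lambda=-\lambda(3)$, $\Lambda_4=-\lambda(4)$ and $\Lambda'=\frac34\Lambda_4\le\frac38$.

**Lemma 2.1.** *One has $\Lambda<\Lambda'$ and $\Lambda\le(1-\Lambda)\Lambda_4$. Moreover, $\lambda(z)\ge(2-z)\Lambda$ on $[0,2]$ and $\lambda(z)\ge(2-z)\Lambda/(1-\Lambda)$ on $[0,1]$.*

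*Proof.* With $p=cs\in(0,\frac12]$, we have $(c^3+s^3)^2=1-3p^2+2p^3>(1-\frac32p^2)^2$, whence $\Lambda<\Lambda'$. Next,
$$(1-3p^2+2p^3)(1+4p^2)=1+p^2(1-2p)(1+4p-4p^2)\ge1 .$$
So $c^3+s^3\ge1/(1+2p^2)$, and Jensen's inequality gives $1-\Lambda\ge1/(1+\Lambda_4)$. Finally, $1+\lambda$ is log-convex and $\lambda(2)=0$, so $1+\lambda(z)\ge(1-\Lambda)^{z-2}$ on $[0,2]$. The last two claims follow from $e^x\ge1+x$ and from Bernoulli's inequality, respectively. $\square$

A *tree of duration $\tau$* starts from one particle of weight $1$. Each particle splits at rate $1$. At each split an independent copy of $(c,s)$ is drawn, and the children receive the weight of their parent multiplied by $c$ and by $s$. Let $\mathscr G$ be the $\sigma$-algebra generated by these data, and $\mathsf E^{\mathscr G}$ the conditional expectation. If $\pi_j$ are the weights of the leaves and $L_k=\sum_j\pi_j^k$, then
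$$L_2=1,\qquad \mathsf EL_k=e^{\lambda(k)\tau}.$$

Put independent velocities $X_j$ at the leaves. To a parent whose children have velocities $V',V''$, assign
$$V=c^2V'+s^2V''+cs\,|V'-V''|\,\mathbf e,$$
where $\mathbf e$ is a uniform unit vector orthogonal to $V'-V''$. This is the collision rule defining $Q$. If the $X_j$ have law $\mu$, conditioning on the first split shows that the velocity at the root has law $S_\tau\mu$. For every fixed $u$, expanding the square gives
$$|V-u|^2=c^2|V'-u|^2+s^2|V''-u|^2+2cs\,|(V'-u)\wedge(V''-u)|\cos\theta, \tag{2.1}$$
where the angles $\theta$ at the different splits are uniform, independent, and independent of $\mathscr G$.

Dually, let a frequency $\xi$ descend from the root, splitting into $c^2\xi+cs|\xi|\mathbf e$ and $s^2\xi-cs|\xi|\mathbf e$, with $\mathbf e$ a uniform unit vector orthogonal to $\xi$. These two vectors are orthogonal. The frequencies $\xi_j$ at the leaves satisfy
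$$\sum_j\xi_j=\xi,\qquad |\xi_j|=\pi_j|\xi|,\qquad \mathsf E^{\mathscr G}\xi_j=\pi_j^2\xi .$$
If $X_j$ has characteristic function $\varphi_j$, the root velocity satisfies
$$\mathsf E^{\mathscr G}e^{i\xi\cdot V}=\mathsf E^{\mathscr G}\prod_j\varphi_j(\xi_j). \tag{2.2}$$
This is the representation of [12], an iterated form of Bobylev's identity [5]. For one split with inputs $v,w$, both sides equal $e^{i\xi\cdot(c^2v+s^2w)}J_0(cs|\xi\wedge(v-w)|)$, and the general case follows by induction. In particular, (2.2) shows that $\mathfrak M$ is invariant: the centre is preserved and the temperature becomes $\sum_j\pi_j^2T_j$.

### 2.2 Sums over the leaves

Call $g:[0,\infty)\to[0,\infty)$ *admissible* if it is bounded, continuous and nondecreasing, $g(0)=0$, and $g(\rho)/\rho^2$ is nonincreasing. Then $g(c\rho)+g(s\rho)\ge g(\rho)$. Hence
$$Z^g_\tau(\rho)=\sum_jg(\rho\pi_j)$$
is nondecreasing in $\tau$. The value $\rho=\infty$ is allowed, as a limit.

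**Lemma 2.2.** *If $g$ is admissible and $Z=Z^g_\tau(\rho)$, then*
$$\sum_j\pi_jg(\rho\pi_j)\le ZL_3,\qquad \sum_jg(\rho\pi_j)^2\le Z^2L_4, \tag{2.3}$$
$$\mathsf Ee^{-Z}\le\frac1{1+\mathsf EZ},\qquad \mathsf EZ^2\le2(\mathsf EZ)^2. \tag{2.4}$$

*Proof.* The ratio $g(\rho\pi_j)/\pi_j^2$ is a nonincreasing function of $\pi_j$. Chebyshev's association inequality for the probability vector $(\pi_j^2)$ gives
$$\sum_jg(\rho\pi_j)h(\pi_j)\le Z\sum_j\pi_j^2h(\pi_j)$$
for nondecreasing $h$. The choices $h(x)=x$, $g(\rho x)$ and $x^2$ yield (2.3).

Let $\Phi=\mathsf Ee^{-Z}$ and $\Psi=\mathsf EZ$. The latter is admissible. Write $\Psi_c=\Psi(c\rho)$, $\Psi_s=\Psi(s\rho)$ and $\Delta=\Psi_c+\Psi_s-\Psi$. Conditioning on the first split,
$$\partial_\tau\Phi+\Phi=\mathsf E[\Phi(c\rho)\Phi(s\rho)],\qquad \partial_\tau\Psi=\mathsf E\Delta .$$
Since $0\le\Delta\le\min(\Psi_c,\Psi_s)$,
$$(1+\Psi-\Delta)(1+\Psi_c)(1+\Psi_s)-(1+\Psi)^2=\Psi_c\Psi_s(1+\Psi-\Delta)-\Delta^2\ge0 .$$
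This says that $1/(1+\Psi)$ is a supersolution of the equation for $\Phi$. It dominates $\Phi$ at $\tau=0$, hence for all $\tau$ by Gronwall's lemma. For the second inequality in (2.4), apply the first to $xg$ and expand to second order as $x\downarrow0$. $\square$

### 2.3 Loss of direction

Put $\varrho(x)=(1+x^4)/2$. The Legendre polynomials satisfy
$$|P_l(x)|\le\varrho(x)\qquad(l\ge2,\ 0\le x\le1). \tag{2.5}$$
Indeed, $2(\varrho-P_2)=(1-x^2)(2-x^2)$ and $2(\varrho-P_3)=(1-x)(1+4x+4x^2-x^3)$, while $P_2,P_3\ge-\frac12$. For $l\ge4$ and $y=1-x^2$, Laplace's integral bounds $|P_l(x)|$ by the mean of $(1-y\sin^2\theta)^2$, which is $1-y+\frac38y^2\le\varrho(x)$.

Let $H_j$ be the product of $\varrho(x)$ over the factors $x$ ($c$ or $s$) on the path from the root to the leaf $j$. For $j\neq k$, let $H_{jk}$ be the same product over the two paths to $j$ and $k$, strictly below the split at which they separate. Put $H_{jj}=1$. Write $\xi=\rho\omega$ with $\omega\in S^2$, and let $\langle\cdot\rangle$ denote the average over $\omega$.

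**Lemma 2.3.** *Suppose that, at the frequencies of the leaves,*
$$\Gamma(\xi)=-\psi(\rho)+i\xi\cdot d(\rho)+a(\xi),\qquad \operatorname{Re}\Gamma\le0 ,$$
*where $\psi$ and $d$ are real, $a(\rho\,\cdot)$ is orthogonal to the spherical harmonics of degree at most $1$, and $|a(\xi)|\le W(\rho)$. Put $\beta(\rho)=\rho|d(\rho)|$, $Z_0=\sum_j\psi(\rho\pi_j)$ and $\Theta=Z_0+\sum_j\Gamma(\xi_j)$. Then*
$$\mathsf E^{\mathscr G}e^{\sum_j\Gamma(\xi_j)}=e^{-Z_0}(1+\mathsf E^{\mathscr G}\Theta)+r,$$
*where*
$$\langle|\mathsf E^{\mathscr G}\Theta|\rangle\le\sum_j\pi_j\beta(\rho\pi_j)+\sum_jH_jW(\rho\pi_j),$$
$$\langle|r|\rangle\le\sum_j\beta(\rho\pi_j)^2+\sum_{j,k}H_{jk}W(\rho\pi_j)W(\rho\pi_k).$$

*Proof.* Since $\operatorname{Re}(-Z_0+x\Theta)\le0$ for $x\in[0,1]$, Taylor's formula gives $|r|\le\frac12\mathsf E^{\mathscr G}|\Theta|^2$. We treat the contributions of $d$ and $a$ separately.

Along an edge with factor $x$, the new direction is uniform on the circle at cosine $x$ from the old one. Averaging over this circle multiplies harmonics of degree $l$ by $P_l(x)$. So (2.5) and the Cauchy–Schwarz inequality give the terms containing $W$.

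The first term containing $\beta$ comes from $\mathsf E^{\mathscr G}\xi_j=\pi_j^2\xi$. For the second, let $\omega$ be uniform and let $\omega',\omega''$ be the directions of the two children at a split. The matrix $\mathsf E^{\mathscr G}[\omega'\otimes\omega'']$ is rotation invariant and has trace zero, so it vanishes. Hence the $\xi_j$ are pairwise uncorrelated. $\square$

The next lemma controls the sums containing $H$ for an arbitrary law at the leaves.

**Lemma 2.4.** *Let $X$ be any random vector, $A(\rho)=\mathsf E(1-e^{-\rho^2|X|^2})$ and $n\ge1$. Put*
$$\rho_*=\sup\{\rho:Z^A_\tau(\rho)\le n\}\in(0,\infty],\qquad A_j=A(\rho_*\pi_j).$$
*Then*
$$\mathsf E\Big[\sum_jH_jA_j+\sum_{j,k}H_{jk}A_jA_k\Big]\le Cn^2e^{-\Lambda'\tau}.$$

*Proof.* Put $g=A/n$, $Z=Z^g_\tau$, $\Phi=\mathsf Ee^{-Z}$, $U=-\log\Phi$ and $D=\rho\,\partial_\rho$. As $g$ is concave in $\rho^2$, $\Phi$ is log-convex in $\rho^2$. Thus $U$ is admissible and $DU(c\rho)\ge c^2DU(\rho)$. Consider
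$$J=\mathsf E\Big[\sum_jH_j\,Dg(\rho\pi_j)\,e^{-Z}\Big],\qquad J^0=-D\Phi=\Phi\,DU .$$
Conditioning on the first split gives $\partial_\tau J+J=\mathcal LJ$, where
$$\mathcal LJ(\rho)=\mathsf E\big[\varrho(c)J(c\rho)\Phi(s\rho)+\varrho(s)J(s\rho)\Phi(c\rho)\big].$$
The function $J^0$ has the same initial value and solves the same equation with $\varrho$ replaced by $1$.

The ratio $r=\Phi(c\rho)\Phi(s\rho)/\Phi(\rho)$ is at most $1$, and $\partial_\tau U=1-\mathsf Er$. Since
$$c^2(1-\varrho(c))+s^2(1-\varrho(s))=\tfrac32c^2s^2\le\tfrac12,$$
we get
$$\partial_\tau J^0+J^0-\mathcal LJ^0\ge J^0\,\mathsf E\big[\tfrac32c^2s^2r\big]\ge J^0\big(\Lambda'-\tfrac12\partial_\tau U\big).$$
Because $U$ is nondecreasing in $\rho$, it follows that $e^{-\Lambda'\tau+U/2}J^0$ is a supersolution for $J$. All these functions are bounded on bounded time intervals, so
$$J\le e^{-\Lambda'\tau}e^{-U/2}DU . \tag{2.6}$$
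Now $Z\le1$ on $(0,\rho_*)$, whence $A_j\le en\int_0^\infty Dg(\rho\pi_j)e^{-Z}\,d\rho/\rho$. Therefore (2.6) gives $\mathsf E\sum_jH_jA_j\le2en\,e^{-\Lambda'\tau}$.

The diagonal part of the double sum is at most $n^2L_4$, by (2.3). Arguing as above, the expectation of the remaining part is at most
$$2en^2\int_0^\infty\mathsf E\Big[\sum_{j\ne k}H_{jk}\,Dg(\rho\pi_j)\,g(\rho\pi_k)\,e^{-Z}\Big]\frac{d\rho}\rho .$$
Classify the pairs by the time $\tau-\sigma$ at which they separate. Let $\pi_i'$ be the weights present at that time, and put $G(\rho)=\sum_iU_\sigma(\rho\pi_i')$. Jensen's inequality gives $\mathsf E[Ze^{-Z}]\le\Phi U$. Hence the inner expectation is at most
$$2\int_0^\tau\mathsf E\sum_iJ_\sigma(c\rho\pi_i')\,(\Phi_\sigma U_\sigma)(s\rho\pi'_i)\prod_{i'\ne i}\Phi_\sigma(\rho\pi'_{i'})\,d\sigma .$$
By (2.6) and the admissibility of $U_\sigma$, this is at most
$$2\int_0^\tau e^{-\Lambda'\sigma}\,\mathsf E\sum_iDU_\sigma(c\rho\pi_i')\,U_\sigma(\rho\pi_i')\,e^{-G(\rho)/2}\,d\sigma .$$
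Integrate the last sum against $d\rho/\rho$ over the interval $\{l\le G<l+1\}$, whose right end we call $\rho_l$. By (2.3), the result is at most
$$e^{-l/2}\sum_iU_\sigma(\rho_l\pi_i')^2\le e^{-l/2}(l+1)^2\sum_i\pi_i'^4 .$$
Summing over $l\ge0$ leaves $Cn^2\int_0^\tau e^{-\Lambda'\sigma-\Lambda_4(\tau-\sigma)}d\sigma\le Cn^2e^{-\Lambda'\tau}$. $\square$

### 2.4 The mean distribution of the weights

Let $p_\tau=\mathsf E\sum_j\delta_{\log\pi_j}$ and $w_\rho(x)=\min(1,\rho^2e^{2x})$. Let $\gamma$ be the law of $\log|G|$, where $G$ has law $M_{0,1}$. Part (ii) below says that $p_\tau$ almost contains $\gamma$ as a convolution factor. This is where the Maxwellians come from.

**Lemma 2.5.** *The following hold as $\tau\to\infty$, with $o(\tau)$ depending only on $b$.*

(i) *For all $\rho>0$, $\ \int w_\rho\,dp_\tau\ge e^{-o(\tau)}\min_{0\le z\le2}\rho^ze^{\tau\lambda(z)}$.*

(ii) *There are finite positive measures $\mathfrak q_\tau$ on $\mathbb R$ such that, for all $\rho>0$,*
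$$\int w_\rho\,d|p_\tau-\mathfrak q_\tau*\gamma|\le e^{-\tau+o(\tau)}\int w_\rho\,dp_\tau .$$

*Proof.* Fix a small $\eta>0$. It suffices to obtain $4\eta\tau$ in place of $o(\tau)$ for large $\tau$. In this proof, constants may depend on $\eta$.

Let $\varpi$ be twice the law of $\log c$. Then $p_\tau=e^{-\tau}\exp_*(\tau\varpi)$, where $\exp_*$ is the convolution exponential. Choose $\varpi_1\le\varpi$ with a bounded density, compactly supported in $(-\infty,0)$, such that $\varpi-\varpi_1$ has mass at most $\eta$. Put
$$\mathfrak p=\exp_*(\tau\varpi_1),\qquad m(z)=\int e^{zx}\varpi_1(dx).$$
On $[0,2]$ we have $m(z)\ge1+\lambda(z)-\eta\ge1-\eta$.

Let $z$ minimize $\rho^ze^{\tau m(z)}$ on $[0,2]$. Under the probability $e^{zx-\tau m(z)}\mathfrak p(dx)$, the variable $x+\log\rho$ has variance at most $C\tau$. Its mean is zero if $0<z<2$, nonnegative if $z=0$, and nonpositive if $z=2$. In each case, $w_\rho(x)\ge e^{-C\sqrt\tau}\rho^ze^{zx}$ with probability at least $\frac12$. Therefore
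$$\int w_\rho\,d\mathfrak p\ge\tfrac12e^{-C\sqrt\tau}\min_{0\le z\le2}\rho^ze^{\tau m(z)} . \tag{2.7}$$
Since $p_\tau\ge e^{-\tau}\mathfrak p$, this proves (i).

To prove (ii), we construct a finite measure $\mathfrak q\ge0$ with
$$\int e^{zx}\,d|\mathfrak p-\mathfrak q*\gamma|\le C\tau\,e^{\tau(m(z)-1+3\eta)}\qquad(0\le z\le2). \tag{2.8}$$
As $w_\rho(x)\le\rho^ze^{zx}$, (2.7) and (2.8) give (ii) for $\mathfrak p$. One then convolves with $e^{-\tau}\exp_*(\tau(\varpi-\varpi_1))$, using that the family $(w_\rho)$ is translation invariant.

*Construction.* Put $\sigma_-=-2.9$. Choose $\sigma_+>3$ with $m(\sigma_+)-\sigma_+m'(\sigma_+)\le\eta$, and put $\eta'=m(\sigma_+)/4$ and $\alpha=\eta'/\sigma_+^2$. We work in the strip $z=\sigma+iy$, $\sigma_-\le\sigma\le\sigma_+$. By the Riemann–Lebesgue lemma, there is $K$ such that $|m(z)|\le\eta'$ for $|y|\ge K$ and $\alpha K^2\ge m(\sigma_-)+\eta'+1$. The entire function
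$$\chi(z)=\sqrt{\alpha\tau/\pi}\int_{-2K}^{2K}e^{\alpha\tau(z-ik)^2}dk$$
would equal $1$ if the integral ran over $\mathbb R$. Hence $|\chi|\le e^{\eta'\tau}$ in the strip, and
$$|1-\chi|\le e^{\eta'\tau-\alpha\tau K^2}\quad(|y|\le K),\qquad |\chi|\le e^{\eta'\tau-\alpha\tau(|y|-2K)^2}\quad(|y|\ge2K).$$
The transform
$$\tilde\gamma(z)=\mathsf E|G|^z=2^{z/2}\,\Gamma\big(\tfrac{3+z}2\big)\big/\Gamma\big(\tfrac32\big)$$
is analytic in the strip, positive for real $z$, and satisfies $|1/\tilde\gamma|\le Ce^{|y|}$. Define the real function
$$h(x)=\frac1{2\pi}\int_{\mathbb R}e^{-zx}\,(e^{\tau m(z)}-1)\,\frac{\chi(z)}{\tilde\gamma(z)}\,dy ,$$
which does not depend on $\sigma$.

The range $|y|\ge K$ and the term $-1$ contribute $O(e^{2\eta'\tau-\sigma x})$, and $2\eta'\le m(\sigma)/2$. For $|y|\le K$ we have $\chi=1+O(e^{-\tau})$ and $\operatorname{Re}m(z)\le m(\sigma)-\kappa y^2$. Consequently
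$$|h(x)|\le Ce^{\tau m(\sigma)-\sigma x}\qquad\text{for all }x,\sigma. \tag{2.9}$$
At $x=\tau m'(\sigma)$, Laplace's method gives, uniformly in $\sigma$,
$$h(x)=\frac{e^{\tau m(\sigma)-\sigma x}}{\sqrt{2\pi\tau m''(\sigma)}}\Big(\frac1{\tilde\gamma(\sigma)}+o(1)\Big).$$
So $h>0$ on $I=[\tau m'(\sigma_-),\tau m'(\sigma_+)]$ for large $\tau$. Take $\mathfrak q=h\mathbf 1_I\,dx$.

*Verification of (2.8).* The function $\mathfrak p-\delta_0-h*\gamma$ has Laplace transform $(e^{\tau m}-1)(1-\chi)$. This is bounded by $C$ for $|y|\le K$, and by $2\tau|m(z)|e^{2\eta\tau}$ for $|y|\ge K$. Also, $m$ is square integrable on vertical lines. Plancherel's theorem on the lines $\sigma=-1$ and $\sigma=3$, followed by the Cauchy–Schwarz inequality, yields
$$\int e^{zx}\,d|\mathfrak p-h*\gamma|\le C\tau e^{2\eta\tau}\qquad(0\le z\le2).$$
This is of the order required in (2.8), as $m(z)\ge1-\eta$.

It remains to bound $\int e^{zx}|h|$ outside $I$. To the right of $I$, (2.9) with $\sigma=\sigma_+$ gives $Ce^{\eta\tau}$. To the left, (2.9) with $\sigma=\sigma_-$ gives $Ce^{\tau(m(z)-E(z))}$, where
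$$E(z)=m(z)-m(\sigma_-)-(z-\sigma_-)m'(\sigma_-)\ge E(0)=\int(1-v+v\log v)\,\varpi_1(dx),\qquad v=e^{\sigma_-x}.$$
The integrand is nonnegative. It is at least $1$ when $e^x\le2^{-1/2}$, because then $v\ge2^{1.45}>e$. This set has $\varpi$-measure $1$, so $E(z)\ge1-\eta$. Convolution with $\gamma$ multiplies these bounds by $\tilde\gamma(z)\le3$, and (2.8) follows. $\square$

### 2.5 Trees with few significant leaves

The following estimate is what allows one mean velocity to serve for almost all trees.

**Lemma 2.6.** *Let $\tau\le t$ and $\delta^2\le q\le1$. For a tree of duration $\tau$, put*
$$Y_q=\sup\Big\{y:\sum_j\min(1,y^2\pi_j^2)\le t^3/q\Big\},\qquad \beta_j=qY_q\pi_j\min(1,Y_q\pi_j).$$
*Then, uniformly in $q$ and $\tau$,*
$$\mathsf E\min\Big\{1,\sum_j(\pi_j\beta_j+\beta_j^2)\Big\}\lesssim e^{t-\tau}\delta .$$

*Proof.* Fix a small $\eta>0$ and put $y_0=e^{2\eta t}q^{-1/2}$. If $Y_q\le y_0$, the sum is at most $2e^{6\eta t}L_3$, and $\mathsf EL_3=e^{-\Lambda\tau}\le e^{t-\tau}\delta$. If $Y_q>y_0$, the minimum is at most
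$$2\min(1,qY_q)\le4\sum_y qy\,\mathbf 1\{Y_q>y\},$$
where $y$ runs over the $O(t)$ numbers $2^iy_0\le e^{2\eta t}/q$, $i\ge0$. Write such a number as $y=e^{2\eta t}q^{-\theta}$ with $\frac12\le\theta\le1$, and put
$$\sigma=\Big(1-\theta+\frac{1-\Lambda}{2\Lambda}\Big)\log\frac1q+\frac{\eta t}\Lambda .$$
Since $q\ge\delta^2$, we have $qy\,e^{\sigma-\tau}\le e^{C\eta t}e^{t-\tau}\delta$. So it suffices to prove that, for large $t$,
$$\mathsf P(Y_q>y)\le e^{2\eta t}e^{\sigma-\tau}, \tag{2.10}$$
and we may assume $\sigma<\tau$.

By Lemma 2.1,
$$\theta z+\Big(1-\theta+\frac{1-\Lambda}{2\Lambda}\Big)\lambda(z)\ge1\qquad(0\le z\le2),$$
as one checks at $\theta=\frac12$ and $\theta=1$. Hence $(ye^{-\eta t})^ze^{\sigma\lambda(z)}\ge e^{2\eta t}/q$ on $[0,2]$. With $g(\rho)=qt^{-3}\min(1,\rho^2)$, Lemma 2.5(i) and (2.4) give
$$\mathsf E\exp\{-Z^g_\sigma(ye^{-\eta t})\}\le e^{-\eta t} \tag{2.11}$$
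for large $t$.

Choose $s_0>0$ with $\mathsf P(\min(c,s)<s_0)\le\eta$ and $1-s_0^2\ge e^{-\eta}$. Call a split *good* if $\min(c,s)\ge s_0$, and put $N=\lceil1/\eta\rceil$. Starting from the root, follow the heavier child up to time $\tau-\sigma$. Poisson estimates show that, outside an event of probability at most
$$Nt^Ne^{-(1-\eta)(\tau-\sigma)}+e^{-t},$$
this path meets at least $N$ good splits and at most $t$ other splits.

In that case, the first $N$ good splits shed particles of weight at least $s_02^{-N/2}e^{-\eta t/2}\ge e^{-\eta t}$. These generate independent subtrees of duration at least $\sigma$. Since $Y_q>y$ implies $Z^g_\tau(y)\le1$, (2.11) bounds the remaining probability by $e\cdot e^{-N\eta t}\le e^{1-t}$. This proves (2.10). $\square$

### 2.6 A scale-invariant weak norm

Let $\mathcal T$ be the class of functions $F$ on $\mathbb R^3$, of class $C^4$ away from the origin, such that $|F|\le1$ and $|v|^k|\nabla^kF(v)|\le1$ for $v\neq0$ and $1\le k\le4$. Continuity at the origin is not required. Put
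$$\|h\|_w=\sup_{F\in\mathcal T}\Big|\int F\,dh\Big| .$$
For a function $f$ on $[0,\infty)$, let $[f]_R$ denote its total variation on $[0,R)$.

**Lemma 2.7.** *Let $\mu,\nu$ be probability measures and $\rho_*\in(0,\infty]$. Suppose that $|\hat\mu|,|\hat\nu|\le e^{-t}$ for $|\xi|\ge\rho_*$, and that $\hat\mu-\hat\nu=h_1(\xi)+h_2(|\xi|)$ for $|\xi|<\rho_*$, with $h_2(0)=0$. Then*
$$\|\mu-\nu\|_w\le C\Big(te^{-t}+\int_0^{\rho_*}\langle|h_1(\rho\omega)|\rangle\frac{d\rho}\rho+[h_2]_{\rho_*}\Big).$$

*Proof.* Let $F\in\mathcal T$. A smooth dyadic partition of unity gives $F-F(0)=\sum_{k\in\mathbb Z}F_k$, where $F_k$ is supported in $2^{k-1}\le|v|\le2^{k+1}$ and
$$F_k(v)=\int e^{i\xi\cdot v}g_k(\xi)\,d\xi,\qquad |g_k(\xi)|\le\frac{C2^{3k}}{(1+2^k|\xi|)^4},\qquad \int g_k=0 .$$
Suppose first that $\rho_*<\infty$. Then
$$\mu(|v|\le r)\le Cr^3\int e^{-r^2|\xi|^2}|\hat\mu|\,d\xi\le C\big(e^{-t}+(r\rho_*)^3\big),$$
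and likewise for $\nu$. So the indices with $2^k\rho_*\le e^{-t}$ contribute $O(e^{-t})$ in all. For the other indices, the frequencies $|\xi|\ge\rho_*$ contribute at most
$$Ce^{-t}\sum_k\min\big(1,(2^k\rho_*)^{-1}\big)\le Cte^{-t}.$$
If $\rho_*=\infty$, these two steps are unnecessary.

The term $h_1$ is handled by $\sum_k|g_k(\xi)|\le C|\xi|^{-3}$. Finally, extend $h_2$ by zero beyond $\rho_*$, which at most doubles its variation. Then $\int g_kh_2=\int\big(\int_{|\xi|>r}g_k\big)\,dh_2(r)$. Since $\int g_k=0$, the inner integral is bounded by $C\min\big((2^kr)^3,(2^kr)^{-1}\big)$, whose sum over $k$ is bounded. $\square$

We shall also use an elementary inequality. If $f_j,g_j$ have modulus at most $1$ and equal $1$ at the origin, telescoping gives
$$\Big[\prod_j f_j-\prod_j g_j\Big]_R\le\sum_j[f_j-g_j]_R\,\Big(1+\sum_j([f_j]_R+[g_j]_R)\Big). \tag{2.12}$$

### 2.7 Approximation in the weak norm

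**Proposition 2.8.** *For every large $t$ and every $\mu_0$, there are a translate $\tilde\mu_0$ of $\mu_0$ and a mixture $\nu\in\mathfrak M$ centred at the origin such that*
$$\|S_{\tau+1}\tilde\mu_0-S_{\tau-\Lambda t}\,\nu\|_w\lesssim e^{t-\tau}\delta\qquad(\Lambda t\le\tau\le t).$$

*Proof.* We repeatedly use that $e^{-\Lambda\tau}\le e^{t-\tau}\delta$.

**Step 1: normalization.** Translate $\mu_0$ so that $0$ is a median of each coordinate. Let $X$ have law $S_1\mu_0$, and define $A$ as in Lemma 2.4. We claim that
$$|\mathsf Ee^{i\xi\cdot X}|\le1-\kappa A(|\xi|). \tag{2.13}$$
For $v\neq w$, the measure $Q(\delta_v,\delta_w)$ is the image, under a similarity of ratio $|v-w|$, of a fixed probability measure having a density on a sphere. The Fourier transform of that measure tends to zero at infinity and has modulus less than $1$ away from the origin. Its covariance is nondegenerate. So the modulus is at most $1-\kappa\min(1,|\xi|^2)$.

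Let $X_0,X_0'$ be independent with law $\mu_0$. Since $S_1\mu_0\ge e^{-1}(1-e^{-1})Q(\mu_0,\mu_0)$,
$$1-|\mathsf Ee^{i\xi\cdot X}|\ge\kappa\,\mathsf E\min(1,|\xi|^2|X_0-X_0'|^2)\ge\tfrac\kappa6\,\mathsf E\min(1,|\xi|^2|X_0|^2),$$
by the symmetrization inequality for medians. By (2.1), the velocity at the root of a tree satisfies $|V|^2\le\sum_j|X_j|^2$. Hence $A(\rho)\le e\,\mathsf E\min(1,\rho^2|X_0|^2)$, and (2.13) follows.

On an enlarged probability space, write $|X|=r(\mathcal U)$, with $r$ nonincreasing and $\mathcal U$ uniform on $(0,1)$. Our centre is the trimmed mean
$$u=\mathsf E[X;\ \mathcal U>\delta^2],$$
and $\tilde\mu_0$ is the law of $X_0-u$.

**Step 2: a small regularization.** Put $K=\mathsf E(1-|\cos\theta|)^{-1/4}<\infty$, with $\theta$ uniform, and $\varepsilon=e^{-(4K+1)t}$. Let $X^\varepsilon=X+\sqrt2\,\varepsilon|X|G$, with $G$ an independent standard Gaussian vector. Its characteristic function is
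$$\varphi(\xi)=\mathsf E\,e^{i\xi\cdot X-\varepsilon^2\rho^2|X|^2},\qquad\rho=|\xi| .$$
We have both $|\varphi|\le1-A(\varepsilon\rho)$ and $|\varphi|\le1-\kappa A(\rho)+A(\varepsilon\rho)$. Averaging them gives, with a new $\kappa$,
$$|\varphi(\xi)|\le1-\kappa A(\rho). \tag{2.14}$$

Let $V$ and $V^\varepsilon$ be the root velocities of a tree of duration $\tau$ with inputs distributed as $X$ and $X^\varepsilon$. By (2.2), applied conditionally on the inputs $X_j$, we may take
$$V^\varepsilon=V+\varepsilon\sqrt{2T}\,G,\qquad T=\sum_j\pi_j^2|X_j|^2 .$$
By (2.1),
$$|V-u|^2\ge T_u\min_j\prod(1-|\cos\theta|),\qquad T_u=\sum_j\pi_j^2|X_j-u|^2 ,$$
the product running over the path to $j$. Since $\mathsf E\sum_j\prod(1-|\cos\theta|)^{-1/4}=e^{(2K-1)\tau}$, the minimum is at least $e^{-8Kt}$ with probability at least $1-e^{-t}$.

The median condition and $S_1\mu_0\ge e^{-1}\mu_0$ give $\mathsf P(|X-u|\ge|u|/\sqrt3)\ge1/(2e)$. By Chebyshev's inequality, $T_u\ge\kappa|u|^2$, and hence $T\le CT_u$, outside an event of probability $C\,\mathsf EL_4$. Finally, $|F(v+h)-F(v)|\le C|h|/|v|$ for $F\in\mathcal T$. We conclude that
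$$\|\mathrm{Law}(V-u)-\mathrm{Law}(V^\varepsilon-u)\|_w\le Ce^{-\Lambda_4\tau}. \tag{2.15}$$

**Step 3: comparison with an isotropic solution.** Put $k(\rho)=\frac12\langle1-|\varphi(\rho\omega)|^2\rangle$. If $Y$ is the difference of two independent copies of $X^\varepsilon$ and $\operatorname{sinc}x=\sin x/x$, then
$$k(\rho)=\tfrac12\,\mathsf E\big[1-\operatorname{sinc}(\rho|Y|)\big].$$
So $1-k$ is the Fourier transform of an isotropic probability measure $\bar\mu$. We have
$$\kappa A\le k\le\tfrac12,\qquad [k]_R\le CtA(R). \tag{2.16}$$
The lower bound comes from (2.14). For the variation, let $X'$ be an independent copy of $X$, put $\ell^2=|X|^2+|X'|^2$, and write
$$1-2k=\mathsf E\big[\operatorname{sinc}(\rho|X-X'|)\,e^{-\varepsilon^2\rho^2\ell^2}\big].$$
Applying $\rho\,\partial_\rho$ inside the expectation gives a quantity bounded by $C\min(1,\rho^2\ell^2)e^{-\varepsilon^2\rho^2\ell^2/2}$. Its integral against $d\rho/\rho$ over $(0,R)$ is at most $Ct\min(1,R^2\ell^2)$, which proves (2.16).

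We now show that
$$\|\mathrm{Law}(V^\varepsilon-u)-S_\tau\bar\mu\|_w\lesssim e^{t-\tau}\delta . \tag{2.17}$$
We apply Lemma 2.7 conditionally on $\mathscr G$, with $\rho_*$ and $A_j$ as in Lemma 2.4 and $n=t^2$. We may discard the event $L_4>t^{-6}$, whose probability is at most $t^6e^{-\Lambda_4\tau}$. On its complement, (2.3) gives $A_j\le1/t$. By (2.14) and (2.16), both conditional transforms are at most $e^{-\kappa t^2}$ in modulus for $\rho\ge\rho_*$.

For $\rho<\rho_*$ we only need $\varphi$ at frequencies where $A\le1/t$. At such frequencies put
$$W(\rho)=A(\rho)-A(\varepsilon\rho),\qquad m(\rho)=\mathsf E\big[Xe^{-\rho^2|X|^2}\big].$$
Since $\mathsf E[\rho^2|X|^2e^{-\rho^2|X|^2}]\le2W$, Taylor's formula gives
$$\varphi=1-A+i\xi\cdot m+O(W),\qquad \rho^2|m|^2\le2W .$$
Therefore
$$\log\varphi=\log(1-A)+\frac{i\xi\cdot m}{1-A}+O(W),\qquad |\varphi|^2=(1-A)^2+O(W).$$
Project the remainder on spherical harmonics. Then $\Gamma=\log\varphi-i\xi\cdot u$ has the form required in Lemma 2.3, with $|a|\le CW$ and
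$$\beta(\rho)\le C(W+A\rho|m|)+\rho|m-u| . \tag{2.18}$$
Moreover, $|\varphi|^2$ differs by $O(W)$ from its spherical mean $1-2k$. So $k\le CA$ and
$$\psi=-\tfrac12\langle\log|\varphi|^2\rangle=-\tfrac12\log(1-2k)+O(W^2).$$

As $\sum_j\xi_j=\xi$, the conditional transform of $V^\varepsilon-u$ is $\mathsf E^{\mathscr G}\exp\sum_j\Gamma(\xi_j)$. Split the difference of the two conditional transforms as $h_1+h_2$, where
$$h_2(\rho)=\prod_j\big(1-2k(\rho\pi_j)\big)^{1/2}-\prod_j\big(1-k(\rho\pi_j)\big).$$
The function $(1-2x)^{1/2}-(1-x)$ has derivative $O(x)$ near $0$. Hence (2.12), (2.16) and (2.3) give
$$[h_2]_{\rho_*}\lesssim\sum_jA_j^2\lesssim L_4 .$$
Furthermore, $\langle|h_1|\rangle$ is at most a constant times the sum of the two right-hand sides in Lemma 2.3.

To integrate these, let $\beta_j$ bound both the supremum of $\beta$ on $(0,\rho_*\pi_j)$ and its integral there against $d\rho/\rho$. The corresponding bound for $W$ is $CtA_j$, because $\int_0^RW\,d\rho/\rho\le A(R)\log(1/\varepsilon)$. Thus
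$$\int_0^{\rho_*}\langle|h_1|\rangle\frac{d\rho}\rho\lesssim\sum_jH_jA_j+\sum_{j,k}H_{jk}A_jA_k+\sum_j(\pi_j\beta_j+\beta_j^2).$$
The first two sums have expectation $\lesssim e^{-\Lambda'\tau}$, by Lemma 2.4. For the third, use (2.18) and
$$m-u=\mathsf E\big[Xe^{-\rho^2|X|^2};\ \mathcal U\le\delta^2\big]-\mathsf E\big[X(1-e^{-\rho^2|X|^2});\ \mathcal U>\delta^2\big].$$
This splits $\beta_j$ into $O(t)$ contributions, which can be treated separately at the cost of a factor $O(t)$.

* The term $W+A\rho|m|$ contributes $CtA_j$, since $\int_0^\infty|m|\,d\rho\le1$. By (2.3), the resulting sum is $\lesssim L_3+L_4$.

* The part $\mathcal U\le\delta^2$ contributes at most $\mathsf E[\min(1,R|X|);\,\mathcal U\le\delta^2]\le C\delta\sqrt{A(R)}$, evaluated at $R=\rho_*\pi_j$. By the Cauchy–Schwarz inequality, the resulting sum is at most $C(t\delta+t^2\delta^2)$.

* Divide the part $\mathcal U>\delta^2$ into the ranges $q<\mathcal U\le2q$, with $q=2^i\delta^2<1$. On such a range $|X|\le r(q)$, and there is no contribution if $r(q)=0$. Otherwise the contribution is at most $qy\pi_j\min(1,y\pi_j)$, with $y=\rho_*r(q)$. Since $A(\rho)\ge\frac q2\min(1,\rho^2r(q)^2)$, the definition of $\rho_*$ gives $y\le Y_q$. So Lemma 2.6 applies.

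The weak norm of a difference of probability measures is at most $2$. We may therefore truncate the conditional bound before taking expectations, and (2.17) follows.

**Step 4: comparison with a mixture.** Let $\sigma=\Lambda t$ and $\Psi=\mathsf EZ^A_\sigma$. Let $\Phi(\rho)=\mathsf E\prod_j(1-k(\rho\pi_j))$ be the transform of $S_\sigma\bar\mu$. Using Lemma 2.5(ii), define
$$B(\rho)=\int k(\rho e^x)\,(\mathfrak q_\sigma*\gamma)(dx)=\frac12\int\mathsf E\big[1-e^{-\rho^2e^{2x}|Y|^2/2}\big]\,\mathfrak q_\sigma(dx).$$
Then $e^{-B}$ is the transform of a compound Poisson sum of conditionally Maxwellian centred vectors. Its law is a centred mixture, which we take as $\nu$.

Let $B_0(\rho)=\int k(\rho e^x)\,p_\sigma(dx)=\mathsf E\sum_jk(\rho\pi_j)$. Since $A(\rho e^x)$ is comparable to $\mathsf Ew_{\rho|X|}(x)$, (2.16) and Lemma 2.5(ii) give
$$[B-B_0]_R\lesssim\delta\Psi(R),\qquad [B]_R+[\Phi]_R\lesssim\Psi(R).$$
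Differentiating the product and using (2.4), we also get
$$[\Phi-1+B_0]_R\le\mathsf E\Big(\sum_j[k]_{R\pi_j}\Big)^2\lesssim\Psi(R)^2,\qquad [e^{-B}-1+B]_R\le[B]_R^2 .$$
Hence
$$[\Phi-e^{-B}]_R\lesssim\delta\Psi(R)+\Psi(R)^2 . \tag{2.19}$$
Moreover $B\ge\kappa\Psi$ for large $t$. Together with (2.16) and (2.4), this shows that $\Phi$ and $e^{-B}$ are both at most $1/(1+\kappa\Psi)$.

Now condition on a tree of duration $\tau-\sigma$ with inputs $S_\sigma\bar\mu$ or $\nu$. The conditional transforms are $\prod_j\Phi(\rho\pi_j)$ and $\prod_je^{-B(\rho\pi_j)}$. Redefine
$$\rho_*=\sup\Big\{\rho:\sum_j\Psi(\rho\pi_j)\le t^2\Big\},$$
and discard the event $L_4>t^{-4}$. Then $\Psi(\rho_*\pi_j)\le1$ by (2.3), so both transforms are at most $e^{-\kappa t^2}$ for $\rho\ge\rho_*$. By (2.12), (2.19) and (2.3), their difference has variation $\lesssim\delta+L_4$ on $[0,\rho_*)$. Lemma 2.7 gives
$$\|S_\tau\bar\mu-S_{\tau-\sigma}\nu\|_w\lesssim\delta+e^{-\Lambda_4(\tau-\Lambda t)}\le2e^{t-\tau}\delta,$$
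where we used $\Lambda_4\le1$ and $(1-\Lambda)\Lambda_4\ge\Lambda$. Combining this with (2.15) and (2.17) completes the proof. $\square$

### 2.8 Proof of Theorem 1.1

The passage to total variation rests on the continuity of two successive collisions. Put $\mathcal K(v;w,w')=Q(Q(\delta_v,\delta_w),\delta_{w'})$.

**Lemma 2.9.** *The quantity*
$$\Omega(r)=\sup\big\{\|\mathcal K(v;w,w')-\mathcal K(\tilde v;w,w')\|:\ v\ne w,\ |\tilde v-v|\le r|v-w|,\ w'\in\mathbb R^3\big\}$$
*tends to zero as $r\downarrow0$.*

*Proof.* By similarity, take $w=0$ and $|v|=1$. By the symmetry of $Q$, the two collisions produce
$$v'=(v\cdot\omega_1)\omega_1,\qquad v''=w'+[(v'-w')\cdot\omega]\,\omega .$$
In this description, a small change of $b$ in $L^1$ changes $\mathcal K$ by a uniformly small amount in norm. So we may replace $b$ by an even continuous function vanishing near $0$.

Then $v'=(v+|v|n)/2$, where $n\in S^2$ has density $b_1(n\cdot v/|v|)$ for the continuous function $b_1$ defined by $b_1(2x^2-1)=b(x)/(2x)$. The pair $(\omega,n)$ has the bounded density
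$$b_1\Big(n\cdot\frac v{|v|}\Big)\,b\Big(\omega\cdot\frac{v'-w'}{|v'-w'|}\Big).$$
For fixed $\omega$, describe $n$ by its height $z=\omega\cdot n$ and its azimuth $\phi$. The uniform measure becomes $dz\,d\phi/4\pi$. The output $v''$ depends only on $w'$, $\omega$ and
$$y=\omega\cdot v'=(\omega\cdot v+|v|z)/2 .$$
It therefore suffices to compare the bounded densities of $(\omega,y,\phi)$ for $v$ and for $\tilde v$.

At a fixed point $(\omega,y,\phi)$, the change from $v$ to $\tilde v$ moves $z$ by $O(r)$, and moves $n$ and $v'$ by $O(\sqrt r)$. So the densities differ by $o(1)$, uniformly in $w'$, except where $z$ is within $O(r)$ of $\pm1$ or $|v'-w'|\le r^{1/4}$. These sets have uniformly small measure. $\square$

Fix a small $\eta>0$ and put $\tau_0=t-(\Lambda-2\eta)t\ge\Lambda t$. In the notation of Proposition 2.8, let
$$\nu_\tau=S_{\tau-\Lambda t}\,\nu,\qquad h_\tau=S_{\tau+1}\tilde\mu_0-\nu_\tau,\qquad g_\tau=S_{\tau+1}\tilde\mu_0+\nu_\tau .$$
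For large $t$ and $\tau\in[\tau_0,t]$, the proposition gives
$$\|h_\tau\|_w\le e^{-\eta t}e^{-(\tau-\tau_0)} . \tag{2.20}$$
We claim that, for large $t$ and $\sigma,\sigma'\in[\tau_0,t]$,
$$\|Q(Q(h_\sigma,g_\sigma),g_{\sigma'})\|\le\eta^2\|h_\sigma\|+C_\eta\|h_\sigma\|_w . \tag{2.21}$$

Given a measurable $F$ with $|F|\le1$, put $F_1(v)=\int F\,dQ(Q(\delta_v,g_\sigma),g_{\sigma'})$, so that $|F_1|\le4$. Let $r$ be small, $v\ne0$ and $|\tilde v-v|\le r^2|v|$. Lemma 2.9 gives
$$|F_1(v)-F_1(\tilde v)|\le4\Omega(r)+4g_\sigma\big(\{w:|w-v|\le r|v|\}\big).$$
Away from the origin, every centred mixture has density at most $C|w|^{-3}$. Testing $h_\sigma$ against a smooth bump shows that the last mass is at most $Cr^3+Cr^{-4}\|h_\sigma\|_w$. Choose $r$ small and then $t$ large, so that $|F_1(v)-F_1(\tilde v)|\le\eta^2$.

Let $\chi$ be a smooth probability density supported in the unit ball, and put
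$$F_2(v)=\int F_1(v+r^2|v|z)\,\chi(z)\,dz .$$
Then $|F_1-F_2|\le\eta^2$ everywhere and $F_2/C_\eta\in\mathcal T$. This proves (2.21).

By the symmetry of $Q$, the measure $E_\tau=e^{\tau-\tau_0}h_\tau$ solves $\partial_\tau E=Q(E,g)$. Iterating once,
$$E_\tau=h_{\tau_0}+\int_{\tau_0}^\tau Q(h_{\tau_0},g_{\sigma'})\,d\sigma'+\int_{\tau_0}^\tau\int_{\tau_0}^{\sigma'}Q(Q(E_\sigma,g_\sigma),g_{\sigma'})\,d\sigma\,d\sigma' .$$
From (2.20) and (2.21),
$$\|E_\tau\|\le C_\eta t^2+\eta^2\int_{\tau_0}^\tau(\tau-\sigma)\|E_\sigma\|\,d\sigma .$$
Hence $\|E_t\|\le C_\eta t^2\cosh(\eta t)$, and
$$\|h_t\|\le C_\eta t^2e^{-(\Lambda-3\eta)t}.$$
Now $\nu_t\in\mathfrak M$, the class $\mathfrak M$ is translation invariant, and $\eta$ is arbitrary. None of the constants or thresholds for $t$ depends on $\mu_0$, and bounded times are trivial. Theorem 1.1 follows. $\square$

### 2.9 Proof of Theorem 1.2

Let $\zeta$ be a real random variable, bounded below and with mean zero, such that
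$$\mathsf P(\zeta>r)=(r\log r)^{-2}\qquad\text{for large }r .$$
Its variance is finite. Let $\mu_0$ be the law of $X=\zeta\mathbf e_1+G$, with $G$ an independent standard Gaussian vector. Constants may now depend on $\mu_0$.

For small $\rho$,
$$\log\hat\mu_0(\rho\omega)=\mathsf Ee^{i\rho\omega_1\zeta}-1-\rho^2/2+O(\rho^4).$$
The degree one component of $e^{ix\omega_1}$ is $i\omega_1(x-J(x))$, where $J(x)=x-3\langle\omega_1\sin(x\omega_1)\rangle$. This function is odd, and $0\le J'(x)\le C\min(1,x^2)$. By dominated convergence, as $\rho\downarrow0$,
$$\mathsf EJ(\rho\zeta)=\int_0^\infty J'(x)\,\mathsf P(\zeta>x/\rho)\,dx+O(\rho^3)\sim\frac{\kappa_0\rho^2}{\log^2\rho},\qquad\kappa_0=\int_0^\infty\frac{J'(x)}{x^2}\,dx>0 .$$
So $\Gamma=\log\hat\mu_0$ has the form required in Lemma 2.3, with
$$d(\rho)=-\rho\,\vartheta(\rho)\,\mathbf e_1,\qquad \vartheta(\rho)\sim\frac{\kappa_0}{\log^2\rho},$$
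and with $\psi,\beta,|a|\le C\rho^2\le CA(\rho)$.

For a probability measure $\mu$, put $\ell_\mu(\rho)=3\langle\omega_1\operatorname{Im}\hat\mu(\rho\omega)\rangle$. For small $\rho$ we have $Z^A_t(\rho)\le\rho^2\mathsf E|X|^2\le1$. Lemma 2.3 and Lemma 2.4 with $n=1$ therefore give
$$\ell_{\mu_t}(\rho)=-\rho^2\,\mathsf E\Big[e^{-Z_0}\sum_j\pi_j^3\vartheta(\rho\pi_j)\Big]+O(e^{-\Lambda't}),\qquad 0\le Z_0\le C\rho^2 .$$
Fix $\rho_0$ so small that $e^{-Z_0}\ge0.9$ for $\rho\le2\rho_0$, that $\vartheta(2x)\ge0.9\,\vartheta(x)>0$ for $x\le\rho_0$, and that $2\rho_0^2\,\mathsf E|X|^2\le\frac14$. Then
$$|\ell_{\mu_t}(2\rho_0)|-2|\ell_{\mu_t}(\rho_0)|\ge\rho_0^2\,\mathsf E\sum_j\pi_j^3\vartheta(\rho_0\pi_j)-Ce^{-\Lambda't}\ge\kappa t^{-2}e^{-\Lambda t} \tag{2.22}$$
for large $t$. The last step uses $\Lambda'>\Lambda$ and Jensen's inequality for the probability $e^{\Lambda t+3x}p_t(dx)$, whose mean is $t\lambda'(3)$.

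Now let $\nu\in\mathfrak M$, so that $\hat\nu(\xi)=e^{iu\cdot\xi}R(|\xi|)$ with $R$ positive and nonincreasing. We may assume $\|\mu_t-\nu\|\le\frac14$. By conservation of energy, $\operatorname{Re}\hat\mu_t\ge\frac34$ on $|\xi|\le2\rho_0$. So $\cos(u\cdot\xi)>0$ on that ball, which forces $2\rho_0|u|<\pi/2$. By symmetry,
$$|\ell_\nu(\rho)|=3R(\rho)\,\frac{|u_1|}{|u|}\,\big|\langle\omega_1\sin(\rho|u|\omega_1)\rangle\big|,$$
with $\ell_\nu=0$ if $u=0$. Since $0\le\sin2x\le2\sin x$ on $[0,\pi/2]$, we obtain $|\ell_\nu(2\rho_0)|\le2|\ell_\nu(\rho_0)|$. As $|\ell_{\mu_t}-\ell_\nu|\le3\|\mu_t-\nu\|$, (2.22) yields
$$9\,\|\mu_t-\nu\|\ge\kappa t^{-2}e^{-\Lambda t}. \qquad\square$$

## 3 Limit laws for Maxwellian molecules

The uniformity in Theorem 1.1 allows the initial datum and the normalization to vary with time in any way.

**Theorem 3.1.** *Assume (1.2). Let $t_n\to\infty$, let $\mu_0^{(n)}$ be arbitrary probability measures, and let $V_n$ have law $S_{t_n}\mu_0^{(n)}$. Suppose that the law of $(V_n-v_n)/a_n$ converges weakly to a probability measure $\mu_\infty$, for some $v_n\in\mathbb R^3$ and $a_n>0$. Then $\mu_\infty\in\mathfrak M$. If $\mu_\infty$ has no atom, the convergence holds in total variation.*

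*Proof.* The class $\mathfrak M$ is invariant under translations and dilations. By Theorem 1.1, the normalized laws are within $o(1)$ in total variation of mixtures $\nu_n=\int M_{u_n,T}\,m_n(dT)$. So $(\nu_n)$ is tight. Since $\nu_n$ is symmetric about $u_n$, the sequence $(u_n)$ is bounded, and then $(m_n)$ is tight.

Every subsequence thus has a further subsequence along which $u_n\to u$ and $m_n\to m$ weakly. It follows that $\mu_\infty=\int M_{u,T}\,m(dT)$.

If $\mu_\infty$ has no atom, then $m(\{0\})=0$. The map $(u,T)\mapsto M_{u,T}$ is continuous in total variation for $T>0$. Skorokhod's representation and dominated convergence give $\|\nu_n-\mu_\infty\|\to0$ along the subsequence, and hence along the whole sequence. $\square$

For a fixed non-degenerate datum of finite energy, this recovers the strong convergence of Carlen and Lu [11] from Tanaka's weak convergence [17]. For data of infinite energy and kernels satisfying (1.2), it turns weak convergence to a self-similar profile, as in [6, 8], into convergence in total variation with no further hypothesis on the datum.
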